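\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}
\title[Topological interactions by a moment argument]{The Boltzmann-type limit of topological interactions by a moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchet and Degond derived a spatially non-local kinetic equation for particles which copy the velocity of a leader selected by proximity rank. We give a short proof of their theorem. The only term that requires work is linear in the interaction kernel. It is therefore enough to treat the kernels $r^k$, for which this term involves just $k+2$ particles in the limit. No asymptotic expansion, law of large numbers or stability estimate is needed. The proof applies to every continuous kernel, and it only assumes chaos in the usual weak sense instead of exact factorisation.
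\end{abstract}

\section{Introduction}
This paper is about systems of agents who respond to each other's rank. Flocks of starlings are the best known example. The field study~\cite{Ba} indicates that the influence of one bird on another depends on how many birds are nearer, and not on the distance between the two. Such interactions are called topological. For deterministic dynamics of Cucker-Smale type, their mean-field description was proposed in~\cite{Ha} and justified in~\cite{BCR,BPR}.

We consider the stochastic model of Blanchet and Degond~\cite{BD}, a topological version of the ``Choose the Leader'' dynamics~\cite{CDW}. A follower adopts the velocity of a leader, who is drawn with a probability proportional to $K(r)$, where $r\in(0,1]$ is the leader's normalised proximity rank. The main theorem of~\cite{BD} states that, if the $N$-particle law factorises and its first marginal converges, then the limit solves a kinetic equation of Boltzmann type. Our goal is a simple and complete proof of this theorem.

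The proof in~\cite{BD} splits the collision operator into four terms, two of which are of order $N$. It evaluates them by means of the binomial law of the rank, a second order expansion of Bernstein polynomials, the trapezoidal rule and a change of variables. This requires $K\in C^2$, and the last passage to the limit is formal. It was later observed, in~\cite[Section~3.1]{BD2} and~\cite[Section~3]{DP}, that the large terms cancel from the outset. We use this observation, which leaves a single gain term to be evaluated.

The closest works to ours are those of Degond and Pulvirenti~\cite{DP} and of Degond, Pulvirenti and Rossi~\cite{DPR}. Both give a heuristic evaluation of the gain term by the law of large numbers. Both then prove propagation of chaos itself, a stronger conclusion than the one sought here, under more restrictive assumptions on $K$. The first uses a hierarchy and needs $K$ analytic. The second uses a coupling and needs $K$ Lipschitz continuous. The shortest proof of the theorem of~\cite{BD} that we can assemble from these works treats the gain term in three steps. It replaces the rank by the mass of a ball, through the variance estimate for independent particles in~\cite[Section~3.2]{DPR}. It then compares this mass for the $N$-particle density and for the limit density, and finally passes to the limit in the resulting integral.

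Here, these steps are replaced by one computation. Although the equation is non-linear in the unknown, the gain term is, up to a normalising constant, \emph{linear in $K$} and bounded in the uniform norm. So we may take $K(r)=r^k$, as in the classical method of moments. Now $r^k$ is the probability that $k$ particles drawn at random are all at least as near to the follower as the leader is. This event concerns $k+2$ particles, and the definition of chaos gives its limit directly. The expansion of $r^k$ comes from~\cite[Section~4]{DP}, where it is summed along the power series of $K$. Our point is that, for the theorem of~\cite{BD}, no series has to be summed and one monomial at a time is enough.

Section~\ref{sec:dyn} recalls the model. Section~\ref{sec:master} sets out the assumptions and the equation for the first marginal. The theorem is stated and proved in Section~\ref{sec:limit}. Section~\ref{sec:disc}, on which the proof does not depend, extends it to discontinuous and unbounded kernels and comments on the assumptions. Section~\ref{sec:concl} concludes.

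\section{The $N$-particle dynamics}\label{sec:dyn}
Let $n\ge1$. The state of particle $i$ is $Z_i=(x_i,v_i)\in\RR^n\times\RR^n$, and we write $\zz=(Z_1,\dots,Z_N)$.

\begin{definition}[Rank]
List the particles other than $i$ from the nearest to the farthest from $x_i$, ties being broken by any measurable rule. If $j$ comes in place $R^N(i,j)\in\{1,\dots,N-1\}$, its \emph{rank with respect to $i$} is $r^N(i,j)=R^N(i,j)/(N-1)$.
\end{definition}

The interaction kernel is a function $K:[0,1]\to[0,\infty)$ with $\int_0^1K=1$. We take it continuous until Section~\ref{sec:disc}. Set
\[
S^N(K)=\frac1{N-1}\sum_{k=1}^{N-1}K\Big(\frac k{N-1}\Big),\qquad
\pi^N_{ij}=\frac{K\big(r^N(i,j)\big)}{(N-1)\,S^N(K)}\,.
\]
The Riemann sums $S^N(K)$ tend to $1$, and we only consider $N$ so large that they are positive. By construction $\sum_{j\ne i}\pi^N_{ij}=1$.

Between collisions, $\dot x_i=v_i$ and $\dot v_i=0$. Collisions occur at the times of a Poisson process of rate $N$. At each of them a follower $i$ is drawn uniformly, a leader $j\neq i$ is drawn with probability $\pi^N_{ij}$, and $v_i$ is replaced by $v_j$.

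The kinetic equation to be obtained as $N\to\infty$ is
\begin{equation}\label{eq:kinetic}
\partial_tf+v\cdot\nabla_xf=\rho(x)\int f(x',v)\,K\big(M_\rho(x,|x'-x|)\big)\dd x'-f,
\end{equation}
where $\rho=\int f\dd v$ and $M_\rho(x,s)=\int_{|y-x|\le s}\rho(y)\dd y$.

\section{Master equation and propagation of chaos}\label{sec:master}
\subsection{Master equation}
Let $f^{(N)}(t)$ be the law of $\zz$ at time $t$, let $\EE_N^t$ be the corresponding expectation, and let $f^{(k)}_N(t)$ be the law of $(Z_1,\dots,Z_k)$. Denote by $\zz^{ij}$ the configuration $\zz$ with $v_i$ replaced by $v_j$. The master equation of the process, that is, Dynkin's formula, reads
\begin{multline}\label{eq:master}
\EE_N^t\Phi-\EE_N^0\Phi\\
=\int_0^t\EE_N^s\Big[\sum_iv_i\cdot\nabla_{x_i}\Phi(\zz)+\sum_{i\ne j}\pi^N_{ij}\big(\Phi(\zz^{ij})-\Phi(\zz)\big)\Big]\dd s
\end{multline}
for every $C^1$ function $\Phi$ such that $\Phi$ and $\sum_iv_i\cdot\nabla_{x_i}\Phi$ are bounded. Accordingly, a \emph{test function} is a $\phi\in C^1(\RR^{2n})$ such that $\phi$ and $v\cdot\nabla_x\phi$ are bounded. We write $\langle\mu,\phi\rangle=\int\phi\dd\mu$.

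\subsection{Propagation of chaos}
Weak convergence of probability measures means convergence against bounded continuous functions. We assume the following for every $t\ge0$.
\begin{itemize}
\item[(H1)] The law $f^{(N)}(t)$ is invariant under permutations of the particles, and almost surely $|x_j-x_i|\ne|x_\ell-x_i|$ for all distinct $i,j,\ell$.
\item[(H2)] There is a probability measure $f(t)$ on $\RR^{2n}$, whose spatial marginal has a density $\rho(t)$, such that $f_N^{(k)}(t)\to f(t)^{\otimes k}$ weakly for every fixed $k$.
\end{itemize}
Assumption (H2) is the usual definition of chaos, see~\cite{Sz}.

\begin{remark}\label{rem:BD}
In~\cite{BD} it is assumed that
\begin{equation}\label{eq:F}\tag{F}
f^{(N)}(t)=f^{(1)}_N(t)^{\otimes N},\qquad f^{(1)}_N(t)\to f(t),\qquad \rho^{(1)}_N(t)\to\rho(t),
\end{equation}
where the spatial marginals $\rho_N^{(1)}$ and $\rho$ are probability densities. The topology is not specified there. We take weak convergence, which for probability densities follows from convergence in $L^1$, almost everywhere, or in distributions.

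Then \eqref{eq:F} implies both (H1) and (H2). Indeed, a tensor power is symmetric, ties form a Lebesgue-null set of positions, and weak convergence passes to finite products~\cite[Theorem~2.8]{Bi}.
\end{remark}

\subsection{First marginal equation}
\begin{proposition}[First marginal equation]\label{prop:marginal}
Assume {\rm(H1)}. For every test function $\phi$,
\begin{multline}\label{eq:marginal}
\langle f^{(1)}_N(t),\phi\rangle-\langle f^{(1)}_N(0),\phi\rangle\\
=\int_0^t\Big[\langle f^{(1)}_N(s),v\cdot\nabla_x\phi-\phi\rangle+G_N(s)\Big]\dd s,
\end{multline}
where the gain term
\[
G_N(s)=\frac1{S^N(K)}\,\EE_N^s\Big[\phi(x_1,v_2)\,K\big(r^N(1,2)\big)\Big]
\]
satisfies $|G_N(s)|\le\|\phi\|_\infty$.
\end{proposition}
\begin{proof}
Take $\Phi(\zz)=\phi(Z_1)$ in~\eqref{eq:master}. The difference $\Phi(\zz^{ij})-\Phi(\zz)$ vanishes unless $i=1$. Since $\sum_{j\ge2}\pi^N_{1j}=1$, the collision sum equals $\sum_{j\ge2}\pi^N_{1j}\,\phi(x_1,v_j)-\phi(Z_1)$, and the sum over $j$ is bounded by $\|\phi\|_\infty$. By (H1) its $N-1$ terms have the same expectation, so its expectation is $G_N(s)$.
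\end{proof}

\section{Limit equation}\label{sec:limit}
\begin{theorem}[Limit equation]\label{thm:limit}
Let $K$ be continuous. Assume~\eqref{eq:F} or, more generally, {\rm(H1)} and {\rm(H2)}. Then for every test function $\phi$ and every $t\ge0$,
\begin{equation}\label{eq:weak}
\langle f(t),\phi\rangle-\langle f(0),\phi\rangle=\int_0^t\Big[\langle f(s),v\cdot\nabla_x\phi-\phi\rangle+G(s)\Big]\dd s,
\end{equation}
where
\[
G(s)=\iint\phi(x_1,v_2)\,K\big(M_{\rho(s)}(x_1,|x_2-x_1|)\big)\,\rho(s,x_1)\dd x_1\,f(s,{\rm d}Z_2).
\]
In particular, if $f$ is a density, it solves~\eqref{eq:kinetic} in the sense of distributions.
\end{theorem}

The proof uses two textbook facts. The first is Weierstrass' theorem that polynomials are dense in $C[0,1]$ for the uniform norm. The second is the following form of the mapping theorem~\cite[Theorem~2.7]{Bi}:
\begin{itemize}
\item[(M)] If probability measures $\mu_N$ converge weakly to $\mu$, and $g$ is a bounded Borel function whose discontinuities form a $\mu$-null set, then $\langle\mu_N,g\rangle\to\langle\mu,g\rangle$.
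\end{itemize}

\subsection{Evaluation of the gain term}
We fix a time $s$ and drop it from the notation. Let $\EE$ be the expectation under which $Z_1,Z_2,\dots$ are independent with law $f$. We abbreviate
\[
r=r^N(1,2),\qquad m=M_\rho(x_1,|x_2-x_1|),
\]
both of which lie in $[0,1]$.

\begin{proposition}[Evaluation of the gain term]\label{prop:gain}
Assume {\rm(H1)} and {\rm(H2)}. For every $H\in C[0,1]$ and every bounded continuous function $\psi=\psi(Z_1,Z_2)$,
\[
\lim_{N\to\infty}\EE_N\big[\psi\,H(r)\big]=\EE\big[\psi\,H(m)\big].
\]
\end{proposition}
\begin{proof}
$\bullet$ Both expectations are linear in $H$ and bounded by $\|\psi\|_\infty\|H\|_\infty$, uniformly in $N$. By Weierstrass' theorem we may thus assume that $H(p)=p^k$ with $k\ge0$ an integer.

\smallskip\noindent$\bullet$ Let $\chi_\ell$ be the indicator of $\{|x_\ell-x_1|\le|x_2-x_1|\}$. In the absence of ties, $r=\frac1{N-1}\sum_{\ell=2}^N\chi_\ell$. Hence $r^k$ is the average of $\chi_{\ell_1}\cdots\chi_{\ell_k}$ over all $(\ell_1,\dots,\ell_k)\in\{2,\dots,N\}^k$. The tuples whose entries are distinct and different from $2$ make up a proportion
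\[
\frac{(N-2)(N-3)\cdots(N-k-1)}{(N-1)^k}\longrightarrow1,
\]
and by (H1) each of them can be relabelled $(3,\dots,k+2)$. As all the terms are bounded, we get
\begin{align*}
\EE_N\big[\psi\,r^k\big]&=\EE_N\big[\psi\,\chi_3\cdots\chi_{k+2}\big]+o(1)\\
&\longrightarrow\EE\big[\psi\,\chi_3\cdots\chi_{k+2}\big]=\EE\big[\psi\,m^k\big].
\end{align*}
The convergence is (M) applied to $f_N^{(k+2)}\to f^{\otimes(k+2)}$. Indeed, the integrand can only be discontinuous where one of $x_3,\dots,x_{k+2}$ lies on the sphere of centre $x_1$ through $x_2$, and this set is $f^{\otimes(k+2)}$-null because $\rho$ is a density. The last equality is Fubini's theorem: integrating $\chi_\ell$ with respect to $Z_\ell$ gives $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}
Apply Proposition~\ref{prop:gain} with $H=K$ and $\psi=\phi(x_1,v_2)$. Since $S^N(K)\to1$, we find for every $s$
\[
G_N(s)\longrightarrow\EE\big[\phi(x_1,v_2)\,K(m)\big]=G(s),
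\]
the equality being obtained by integrating out $v_1$. The other terms of~\eqref{eq:marginal} converge at each time by (H2). The integrand in~\eqref{eq:marginal} is bounded by $\|v\cdot\nabla_x\phi\|_\infty+2\|\phi\|_\infty$, so dominated convergence gives~\eqref{eq:weak}.

If $f$ is a density, rename $(x_1,x_2,v_2)$ as $(x,x',v)$. Then $G$ is the integral of $\phi(x,v)$ against the first term on the right-hand side of~\eqref{eq:kinetic}, and~\eqref{eq:weak} is the weak form of that equation.\qed

\section{Discussion}\label{sec:disc}
\subsection{Discontinuous and unbounded kernels}
The particles only see the values of $K$ at rational points, whereas~\eqref{eq:kinetic} only sees $K$ up to a null set. Some regularity must therefore be assumed, but continuity is more than is needed. For a function $H$ on $[0,1]$, let $H^{[N]}$ be the step function equal to $H\big(\frac k{N-1}\big)$ on $\big(\frac{k-1}{N-1},\frac k{N-1}\big]$ for $1\le k\le N-1$. The condition below is the $L^1$ analogue of a classical condition on scores in the theory of rank tests~\cite[Chapter~V]{HS}.

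\begin{proposition}[Rough kernels]
Theorem~\ref{thm:limit} holds for every measurable $K\ge0$ with $\int_0^1K=1$ such that $K^{[N]}\to K$ in $L^1(0,1)$.
\end{proposition}
\begin{proof}
By (H1), the ranks $r^N(1,j)$, $j\geq2$, all have the same law, and they enumerate the points $k/(N-1)$. So $\EE_NH(r)=\int_0^1H^{[N]}$ for every $H$. Proposition~\ref{prop:gain} with $\psi=1$ then gives $\EE H(m)=\int_0^1H$ for continuous $H$. In other words, $m$ is uniformly distributed on $[0,1]$ under $\EE$. Consequently, for continuous $H$, replacing $K$ by $H$ changes $\EE_N[\psi K(r)]$ by at most $\|\psi\|_\infty\|K^{[N]}-H^{[N]}\|_{L^1}$, and $\EE[\psi K(m)]$ by at most $\|\psi\|_\infty\|K-H\|_{L^1}$. By Proposition~\ref{prop:gain},
\[
\limsup_{N\to\infty}\big|\EE_N[\psi K(r)]-\EE[\psi K(m)]\big|\le2\|\psi\|_\infty\|K-H\|_{L^1},
\]
and the right-hand side can be made arbitrarily small. Finally, $S^N(K)=\int_0^1K^{[N]}\to1$, and the rest of the proof is unchanged.
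\end{proof}

By Scheff\'e's lemma, the condition holds whenever $K$ is continuous almost everywhere and $S^N(K)\to1$. This includes all Riemann integrable kernels, such as the cut-off $\theta^{-1}{\bf 1}_{[0,\theta]}$ with $0<\theta\le1$, and singular ones such as $1/(2\sqrt r)$, with any value at $r=0$.

\subsection{Exact factorisation versus chaos}
There is a reason to prefer (H1) and (H2) to~\eqref{eq:F}. Taken literally, \eqref{eq:F} cannot hold at a time $t>0$ if $f_N^{(1)}(t)$ is a density in $(x,v)$. It would make the velocities almost surely distinct. But a collision has occurred with probability $1-e^{-Nt}$, and the partners of the last one still share their velocity. One may instead read~\eqref{eq:F} as a closure, meaning that $f^{(1)}_N$ solves~\eqref{eq:marginal} with $\EE^s_N$ taken under $f_N^{(1)}(s)^{\otimes N}$. Our proof covers this reading too, since it uses the dynamics only through~\eqref{eq:marginal}.

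Assumption (H2), on the other hand, is known to hold for the true dynamics when $K$ is non-increasing and Lipschitz continuous and the particles start independently from a common density~\cite[Theorem~1]{DPR}. For such initial data (H1) holds as well. To see this, note that on a bounded time interval the law of the process is absolutely continuous with respect to that of the process with uniformly drawn leaders. For the latter, given the initial velocities and the times and partners of the collisions, the vector of positions at any time is a translate of the initial one, and so has a density. Ties thus have probability zero, at fixed times and at collision times, and the dynamics preserves the symmetry of the initial law.

\section{Conclusion}\label{sec:concl}
We have obtained the kinetic equation of~\cite{BD} from the equation for the first marginal and the limits of the moments of the rank. As in~\cite{BD}, chaos is an assumption, and the argument gives no rate of convergence. Since Proposition~\ref{prop:gain} allows any bounded continuous function of the follower and the leader, it can also be used for other collision rules, for instance when the follower copies the leader's velocity with some noise.

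\end{document}
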